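\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\rr}{\mathbb{R}}

\begin{document}

\title{Stable and isoperimetric regions in triaxial ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric problem, stability, constant geodesic curvature, ellipsoid}
\subjclass[2020]{49Q20, 49Q10, 53A05}

\begin{abstract}
We prove that every ellipsoid with three different axes, with the ends of its
longest axis removed, is foliated by strictly stable closed curves of constant
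geodesic curvature. We then solve the isoperimetric problem, for all areas and
all values of the axes, in the half ellipsoid cut off by the plane of the two
longer axes: the solutions are bounded by the leaves of this foliation. The
leaves also solve the isoperimetric problem in the closed surface, for all
areas, on an open set of triaxial ellipsoids which includes all those close to
an ellipsoid of revolution.
\end{abstract}

\maketitle

\section*{Introduction}

An \emph{isoperimetric region} in a Riemannian surface is a set whose perimeter
is least among the sets of the same area. Its boundary has constant geodesic
curvature and is \emph{stable}, that is, the second variation of length is
nonnegative when the enclosed area is kept fixed.

The smooth surfaces of variable curvature whose isoperimetric regions are known
for every area are, with few exceptions, surfaces of revolution. Benjamini and
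Cao~\cite{bc} treated the paraboloid and other planes with decreasing
curvature, and their theorem was reproved or extended in \cite{p}, \cite{t}
and~\cite{hhm}. Ritor\'e~\cite{r} classified the stable regions in several
families of planes and spheres, among them the prolate and oblate ellipsoids.
Ca\~nete~\cite{c} carried out this program in tori of revolution. In \cite{r}
and \cite{c} the rotations play two roles. They give a first integral for the
curves of constant geodesic curvature, and they give a Jacobi function with
which stability can be discussed. Without rotations, the solutions are
understood for small areas \cite{p,y,n} and for metrics built around a
calibration~\cite{gp}. Andrews and Bryan~\cite{ab} solved the relative problem
in a planar ellipse, and in other convex domains with four vertices, where the
curves involved are circular arcs.

Here we study the ellipsoid
\[
M=\Big\{\frac{x^2}{a}+\frac{y^2}{b}+\frac{z^2}{c}=1\Big\},\qquad a>b>c>0 .
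\]
It has no Killing field, and the integral of its geodesic flow is not conserved
along curves of nonzero curvature. We do not know of any earlier description of
its stable or isoperimetric regions of intermediate area. We obtain three
results.

The first one (Theorem~\ref{th:foliation}) produces the candidates. For each
real $h$ there is a closed embedded curve $\Ga_h$ of geodesic curvature $h$
going around the longest axis. These curves are strictly stable, and they
foliate $M$ minus the ends of that axis. We call \emph{caps} the disks that
they bound.

Our main result (Theorem~\ref{th:main}) solves the isoperimetric problem in the
half ellipsoid $M\cap\{z\geq0\}$, with free boundary, for all $a>b>c$ and all
areas. Equivalently, the caps are the only sets of least perimeter among the
sets of given area that are symmetric with respect to the plane $z=0$. The
planar ellipse of \cite{ab} is the degenerate case $c=0$.

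The third result (Theorem~\ref{th:closed}) removes the symmetry assumption, for
all areas at once, on an open set of triaxial ellipsoids. This set contains
every one that is close enough to a given prolate, oblate or round ellipsoid.
We expect the caps to be the only isoperimetric regions in every closed
ellipsoid, but we have not proved this. What is missing is exactly the symmetry
of the minimizers with respect to $z=0$.

The proofs rest on a substitute for each of the two uses of rotations. The first
integral is replaced by a one-parameter family of quantities which are not
constant along the curves, but whose derivatives have a monotone weight
(Lemma~\ref{le:weight}). Choosing the parameter according to the curve, we can
compare two arcs of it without integrating their equations. The Jacobi function
is replaced by explicit super- and subsolutions of the Jacobi equation, built
from the Joachimsthal constant of the geodesics normal to the curve
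(Lemma~\ref{le:jacobi}).

Section~\ref{sec:prelim} contains the notation and these identities. The
foliation is constructed in Section~\ref{sec:stable}. Section~\ref{sec:half}
deals with the half ellipsoid, and Section~\ref{sec:closed} with the closed
surface.

\section{Preliminaries}
\label{sec:prelim}

We write $\sg_x,\sg_y,\sg_z$ for the reflections that change the sign of one
coordinate, $V=(\sqrt a,0,0)$, and $M^+=M\cap\{z\geq 0\}$. The \emph{equator}
is $M\cap\{z=0\}$. The ellipse $M\cap\{x=0\}$ is denoted by $\Ga_0$ and its
length by $L_0$. Both area and length are written $|\cdot|$, and $N$ is the
outer unit normal of $M$.

We use Jacobi's elliptic coordinates $u\in[b,a]$, $v\in[c,b]$, see
\cite[\S3.5]{k}. Put
\[
\Pi(t)=\frac{(t-a)(t-b)(t-c)}{t}.
\]
If $(t,X)$ is one of the pairs $(a,x)$, $(b,y)$, $(c,z)$, then
\begin{equation}
\label{eq:coord}
(u-t)(v-t)=\Pi'(t)\,X^2,\qquad \Pi'(a)>0,\quad \Pi'(b)<0,\quad \Pi'(c)>0 .
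\end{equation}
Thus $(u,v)$ determines a point up to the three reflections. The functions
$u+v$ and $uv$ are analytic on $M$, and the Gauss curvature is
$K=abc/(uv)^2$.

Let $u(\xi)$ and $v(\eta)$ be the nonconstant even periodic analytic solutions
of
\begin{equation}
\label{eq:uv}
u_\xi^2=-4\Pi(u),\quad u(0)=b,\qquad v_\eta^2=4\Pi(v),\quad v(0)=c,
\end{equation}
with half periods $\xi_0$ and $\eta_0$. Taking analytic square roots in
\eqref{eq:coord} we get a conformal map from the $(\xi,\eta)$-plane onto $M$,
with
\[
ds^2=\la^2(d\xi^2+d\eta^2),\qquad \la^2=u-v .
\]
It has simple branch points over the four umbilics $u=v=b$, where it doubles
angles. The rectangle $[0,\xi_0]\times[0,\eta_0]$ corresponds to the closed
positive octant, with $(0,0)$ going to $V$ and $(0,\eta_0)$ to an umbilic. The
line $\eta=\eta_0$ is mapped onto the arc $\Sigma$ of $M^+\cap\{y=0\}$ joining
two umbilics, and the strip $0\leq\eta<\eta_0$ covers $M^+\setminus\Sigma$.

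Let $e_1,e_2$ be the unit vectors along $\ptl_\xi,\ptl_\eta$, and let $B$ be
the symmetric tensor with matrix $\operatorname{diag}(v,u)$ in this frame. The
second fundamental form of $M$ is $(abc)^{1/2}(uv)^{-3/2}B$. Hence $B$ is
analytic on $M$, and for each of the three pairs $(t,X)$,
\begin{equation}
\label{eq:hessX}
\nabla^2X=-\frac Kt\,X\,B .
\end{equation}

\subsection{Constant geodesic curvature curves}
Consider a curve parametrized by arc length, with tangent
$T=\cos\theta\,e_1+\sin\theta\,e_2$, and with constant geodesic curvature $h$
with respect to $\nu=-\sin\theta\,e_1+\cos\theta\,e_2$. Then
\begin{equation}
\label{eq:system}
\xi'=\frac{\cos\theta}{\la},\qquad \eta'=\frac{\sin\theta}{\la},\qquad
\theta'=h-\frac{u_\xi\sin\theta+v_\eta\cos\theta}{2\la^3}.
\end{equation}
Such curves are analytic. By uniqueness of solutions, one that meets a
coordinate plane orthogonally is symmetric with respect to it. We set
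\[
\varphi=B(T,T),\qquad F=B(\nu,\nu),\qquad m=B(T,\nu)=\la^2\sin\theta\cos\theta .
\]
So $\varphi$ and $F$ lie in $[v,u]$, and $(\varphi-t)(F-t)-m^2=(u-t)(v-t)$ for
all $t$. From \eqref{eq:system},
\begin{equation}
\label{eq:phim}
\varphi'=2hm,\qquad m'=h(F-\varphi)-\tfrac12\,\ptl_\nu(u+v).
\end{equation}
For $h=0$ the first equation is Joachimsthal's integral.

\begin{lemma}
\label{le:weight}
Let $t\in[c,b)$. On $\{v>t\}\subset M$ consider the smooth function
$\Phi=\sqrt{(u-t)(v-t)}$, and along the curve put
\begin{equation}
\label{eq:G}
G_t=h\Phi+\ptl_\nu\Phi
=\Phi\,\Big(h-\frac{u_\xi\sin\theta}{2\la(u-t)}
+\frac{v_\eta\cos\theta}{2\la(v-t)}\Big).
\end{equation}
Then $G_t'=-W_t(u,v)\cos\theta\;\eta'$, where
\[
W_t(u,v)=\frac{\Pi(t)}{(v-t)^{3/2}}\Big(\frac{u-v}{u-t}\Big)^{3/2}
+\frac{abc\,\sqrt{v-t}}{t\,v^2}\Big(1-\frac vu\Big)^{3/2}\Big(1-\frac tu\Big)^{1/2}.
\]
For $u>v>t$, the weight $W_t$ is positive and strictly increasing in $u$.
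\end{lemma}

\begin{proof}
We have $G_t'=\nabla^2\Phi(T,\nu)$. The mixed entry of the Hessian vanishes,
because
\[
\la^2\,\nabla^2\Phi(e_1,e_2)=\frac{u_\xi v_\eta\Phi}{4}
\Big(\frac1{\Phi^2}+\frac{1}{\la^2(u-t)}-\frac1{\la^2(v-t)}\Big)=0 .
\]
This is the classical fact that $\Phi$ solves the Euler--Poisson--Darboux
equation of the lines of curvature. With $g(s)=\Pi(s)/(s-t)$, equations
\eqref{eq:uv} give $\Phi_{\xi\xi}=-g'(u)\Phi$ and $\Phi_{\eta\eta}=g'(v)\Phi$.
Therefore
\[
\nabla^2\Phi(e_1,e_1)-\nabla^2\Phi(e_2,e_2)
=-\frac{\Phi}{\la^2}\Big(g'(u)+g'(v)-2\,\frac{g(u)-g(v)}{u-v}\Big).
\]
Now $g(s)$ is the sum of an affine function, $\Pi(t)/(s-t)$ and $abc/(ts)$.
The bracket vanishes on affine functions, and on $1/(s-\tau)$ it equals
$-\la^4/((u-\tau)(v-\tau))^2$. So the right hand side is
$\la^2\Phi\,(\Pi(t)\Phi^{-4}+K/t)=W_t/\la$, and the formula for $G_t'$ follows.
The last assertion holds because $\Pi\geq0$ on $[c,b)$.
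\end{proof}

As a first application we control the direction of an arc issuing from the
equator.

\begin{lemma}
\label{le:angle}
Consider an arc with $h>0$, defined on $[0,\ell]$, such that $\eta(0)=0$,
$\theta(0)=\pi/2$, and $0<\eta<\eta_0$ on $(0,\ell)$. The following hold on
$[0,\ell)$, and on $[0,\ell]$ if the endpoint is not an umbilic.
\begin{itemize}
\item[i)] $\theta>0$, and once $\theta<\pi/2$ it remains smaller than $\pi/2$.
\item[ii)] After reaching the value $\pi$, the angle $\theta$ remains greater
than $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:system}, $\theta'>0$ when $\theta=\pi$, which gives ii). If i)
fails, there are $s_0<s_1$ with $\theta(s_0)=\pi/2$, $0<\theta<\pi/2$ on
$(s_0,s_1)$, and $\theta(s_1)\in\{0,\pi/2\}$. Take $t=v(s_0)$. Since
$\cos\theta=O(s-s_0)$, formula \eqref{eq:G} shows that $G_t\to0$ as
$s\downarrow s_0$. By Lemma~\ref{le:weight}, $G_t(s_1)<0$. However, the bracket
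in \eqref{eq:G} is nonnegative at $s_1$. This is clear if $\theta(s_1)=0$. If
$\theta(s_1)=\pi/2$, then $\theta'(s_1)\geq0$, and so
$u_\xi\leq2h\la(u-v)\leq 2h\la(u-t)$.
\end{proof}

An arc as in Lemma~\ref{le:angle} will be called \emph{rising} if $\theta<\pi$
on $[0,\ell)$. It can then be parametrized by $\eta$.

\subsection{Stability and the index form}
The Jacobi operator and the index form of the curve are
\[
Jf=f''+(K+h^2)f,\qquad Q(f)=\int\big(f'^2-(K+h^2)f^2\big)\,ds .
\]
A closed curve is \emph{stable} if $Q(f)\geq0$ for all $f$ of mean zero. It is
\emph{strictly stable} if, moreover, equality holds only for $f=0$.

\begin{lemma}
\label{le:jacobi}
Let $(t,X)$ be one of $(a,x)$, $(b,y)$, $(c,z)$. Along the curve put
\[
Y=F-t,\qquad G=hX+\ptl_\nu X,\qquad \Delta=G^2-\frac Kt X^2Y .
\]
Wherever $X\neq0$,
\begin{equation}
\label{eq:derivs}
G'=-\frac Kt\,mX,\qquad \Big(\frac Y{X^2}\Big)'=-\frac{2mG}{X^3},\qquad
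\Delta'=-\frac{Y}{tX^2}\,(KX^4)' .
\end{equation}
If also $Y\neq0$, the function $\psi=\sqrt{|Y|}$ satisfies
\begin{equation}
\label{eq:psi}
\psi^3J\psi=\Pi'(t)\,\Delta .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:hessX} we get the formula for $G'$, and also
$X''=hG-h^2X-(K/t)\varphi X$. Differentiating \eqref{eq:coord} shows that
$\frac12X\,\nabla(u+v)$ is the image of $\nabla X$ under
$\operatorname{diag}(u-t,v-t)$, the adjugate of $B-t$. In the frame $T,\nu$
this reads
\[
\tfrac12X(u+v)'=YX'-m\,\ptl_\nu X,\qquad
\tfrac12X\,\ptl_\nu(u+v)=(\varphi-t)\,\ptl_\nu X-mX' .
\]
Let $Z=Y'/2$. Since $F=u+v-\varphi$, equations \eqref{eq:phim} become
\[
XZ=YX'-mG,\qquad m'=hY+\frac{mX'-(\varphi-t)G}{X}.
\]
The first of these is the second identity in \eqref{eq:derivs}. The third
identity follows by writing $\Delta=G^2-(KX^4/t)(Y/X^2)$. Differentiating $XZ$
gives
\[
XZ'=ZX'-h^2XY-\frac Kt X(\varphi Y-m^2)+\frac{(\varphi-t)G^2-mX'G}{X}.
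\]
Multiplying by $Y/X$ and using $XZ-YX'=-mG$, we obtain
\[
YZ'-Z^2+(K+h^2)Y^2=\big((\varphi-t)Y-m^2\big)\Big(\frac{G^2}{X^2}-\frac KtY\Big).
\]
The left hand side is $\psi^3J\psi$, and the first factor on the right is
$\Pi'(t)X^2$.
\end{proof}

\section{A foliation by stable curves}
\label{sec:stable}

By an \emph{axial curve} we mean a closed embedded curve in $M\cap\{x\geq0\}$,
invariant under $\sg_y$ and $\sg_z$, with constant geodesic curvature $h\geq0$
with respect to the normal pointing to the side of $V$. If $h=0$, then
$x''=-(K/a)\varphi x$, and integration gives $x\equiv0$. So $\Ga_0$ is the only
axial curve with $h=0$.

An axial curve meets each of the planes $y=0$, $z=0$ orthogonally at two
points. Its \emph{fundamental piece} is the arc in the positive octant,
parametrized on $[0,\ell]$ from the equator to the plane $y=0$.

\begin{lemma}
\label{le:piece}
On the fundamental piece, $\pi/2\leq\theta<\pi$ on $[0,\ell)$. Moreover,
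$Q(f)>0$ for every nonzero $f\in H^1(0,\ell)$ that vanishes at one of the
endpoints. If $h>0$, the curve is contained in $\{x>0\}$.
\end{lemma}

\begin{proof}
If $h=0$, then $\theta\equiv\pi/2$. Let $h>0$. The piece is an embedded arc in
$[0,\xi_0]\times[0,\eta_0]$ which ends on the left side, at the corner
$(0,\eta_0)$, or on the top side. By the theorem of turning tangents, its final
angle is $\pi$, $3\pi/4$ or $\pi/2$, respectively. The first assertion now
follows from Lemma~\ref{le:angle}. Consequently $m\leq0$. Also
$\ptl_\nu z\leq0$, since both components of $\nabla z$ are nonnegative in the
octant.

Apply Lemma~\ref{le:jacobi} to $(c,z)$. We have
$z''=h\,\ptl_\nu z-(K/c)\varphi z<0$ on $(0,\ell]$ and $z'(\ell)=0$, so $z'>0$
on $[0,\ell)$. The derivative of the vertical component $N_z$ of the normal is
a positive multiple of
\[
B(T,\nabla z)=\varphi z'+m\,\ptl_\nu z>0 ,
\]
and $Kz^4$ is a positive constant times $N_z^4$. On $(0,\ell]$ we have
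$Y\geq v-c>0$, while $Y(0)=\Delta(0)=0$. By \eqref{eq:derivs}, $\Delta<0$ on
$(0,\ell]$. Hence $\psi=\sqrt{F-c}$ satisfies
\[
\psi>0\ \text{ and }\ J\psi<0\ \text{ on }(0,\ell],\qquad \psi(0)=0,\qquad
\psi'(\ell)=0 ,
\]
the last equality by symmetry. As $F-c$ is analytic and nonnegative on the
whole curve, $\psi$ is smooth on $[0,\ell]$. Integrating $J\psi$ against the
first eigenfunction of $-J$ with boundary conditions $f(0)=f'(\ell)=0$, we see
that its eigenvalue is positive. Thus $Q(f)>0$ for nonzero $f$ with $f(0)=0$.

Now apply Lemma~\ref{le:jacobi} to $(b,y)$. Here $G'\geq0$ and $G(\ell)=0$, so
$G\leq0$ and $Y/y^2$ is nonincreasing. Since $Y(0)=c-b<0$, we get $Y<0$, and
hence $\Delta>0$, on $[0,\ell)$. At the endpoint $\nu$ is tangent to the
ellipse $y=0$, so $Y(\ell)=0$. Because $\Pi'(b)<0$, the function $\sqrt{b-F}$
has the properties of $\psi$ above with the endpoints exchanged. So $Q(f)>0$
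for nonzero $f$ with $f(\ell)=0$.

Finally, $G(0)\leq0$ means that $u_\xi\geq2h\la(u-b)$ at the initial point. If
$h>0$ this gives $\xi(0)<\xi_0$, and $\xi$ is nonincreasing along the piece.
\end{proof}

\begin{lemma}
\label{le:stable}
On an axial curve, $J$ is invertible and $w=J^{-1}(1)$ is positive. The curve
is strictly stable.
\end{lemma}

\begin{proof}
Split the functions on the curve according to their parities under $\sg_y$ and
$\sg_z$. By Lemma~\ref{le:piece}, $Q$ is positive definite on the three classes
that are odd under some reflection. An even eigenfunction of $-J$ other than
the first has a zero in $(0,\ell)$. Restricting it to a nodal interval in
$[0,\ell]$ and applying Lemma~\ref{le:piece}, we find that its eigenvalue is
positive. The first eigenvalue is negative because $K+h^2>0$. So $Q$ is
nondegenerate and has index one.

The function $w$ is even, and it is positive somewhere since
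$\int(K+h^2)w>0$. Suppose that it has a zero. Let $f$ be equal to $w$ on a
component of $\{w>0\}\cap[0,\ell]$ and to zero elsewhere. Then $f$ vanishes at
an endpoint of $[0,\ell]$ and $Q(f)=-\int f<0$, against Lemma~\ref{le:piece}.
Hence $w>0$ and $Q(w)=-\int w<0$. The functions of mean zero form the
$Q$-orthogonal complement of $w$, so $Q$ is positive definite on them.
\end{proof}

\begin{theorem}
\label{th:foliation}
Let $a>b>c>0$. For every $h\geq0$ there is exactly one axial curve $\Ga_h$ with
geodesic curvature $h$, and it is strictly stable. Setting
$\Ga_{-h}=\sg_x(\Ga_h)$, the curves $\Ga_h$, $h\in\rr$, foliate
$M\setminus\{\pm V\}$. The area of the disk $\Om_h$ bounded by $\Ga_h$ and
containing $V$ decreases strictly from $|M|$ to $0$, and
\begin{equation}
\label{eq:4pi}
|\Ga_h|^2<4\pi|\Om_h| .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the set of axial curves, with the smooth topology, and
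regard the curvature as a map $h:\mathcal C\to[0,\infty)$. A variation with
velocity $f\nu$ changes the curvature at the rate $Jf$. By
Lemma~\ref{le:stable} and the implicit function theorem, the closed curves of
constant curvature near an axial curve form a smooth family parametrized by
$h$. They are invariant under $\sg_y$ and $\sg_z$, and they move with normal
velocity $w>0$. Those with $h\geq0$ lie in $\{x\geq0\}$: use
Lemma~\ref{le:piece} if the initial curve is not $\Ga_0$, and $w>0$ if it is.
Thus $h$ is a local homeomorphism.

It is also proper. Take a sequence of axial curves with bounded curvatures.
Their fundamental pieces are monotone arcs in a rectangle, so the lengths are
bounded above. They are bounded below by the Gauss--Bonnet formula
\begin{equation}
\label{eq:gb}
h\,|\Ga|=2\pi-\int_\Om K ,
\end{equation}
where $\Om$ is the disk enclosed by the curve $\Ga$. So a subsequence of the
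pieces converges smoothly. The limit leaves the equator and reaches $y=0$
orthogonally, with $\xi$ nonincreasing and $\eta$ nondecreasing. Hence it is
embedded and its interior lies in $\{y>0,\,z>0\}$. Its reflections form an
axial curve.

Therefore $h$ is a covering map, and it has one sheet because the fiber over
$0$ is $\{\Ga_0\}$. Since $w>0$, the disks $\Om_h$ are strictly nested, and by
\eqref{eq:gb} they shrink to $V$ as $h\to\infty$. This gives the foliation.
Along it $d|\Ga_h|^2/d|\Om_h|=2h|\Ga_h|<4\pi$, which proves \eqref{eq:4pi}.
\end{proof}

The \emph{caps} are the disks $\Om_h$ and $\sg_x(\Om_h)$, $h\in\rr$. There are
two of each area, and the closure of the complement of a cap is a cap.

\section{Isoperimetric regions in the half ellipsoid}
\label{sec:half}

In the isoperimetric problem in $M^+$, the part of the boundary lying on the
equator is not counted. By reflection, it amounts to minimizing perimeter among
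the $\sg_z$-invariant subsets of $M$ of a given area. We call its solutions in
$M$ \emph{symmetric minimizers}.

The following facts are standard, both for isoperimetric regions in $M$ and for
symmetric minimizers; see \cite{bp} and~\cite{br}. A minimizer $E$, which we
take closed, exists for each area. Its boundary is smooth and embedded, has
constant curvature $h$ with respect to the inner normal, and is stable under
the admissible variations. Since $K>0$, locally constant test functions show
that $\ptl E$ is connected in the first problem, and that $\ptl E\cap M^+$ is
connected in the second. The least perimeter is a strictly concave function of
the area, symmetric about $|M|/2$, and $h$ is the slope of a supporting line at
$|E|$. In particular,
\begin{equation}
\label{eq:basic}
|\ptl E|<L_0\quad\text{and}\quad 0<h\leq|\ptl E|/|E|\qquad\text{if }|E|<|M|/2 .
\end{equation}

We begin with two length estimates.

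\begin{lemma}
\label{le:length}
Let $D\subset M$ be a closed disk with smooth boundary.
\begin{itemize}
\item[i)] If $|D|\leq|M|/2$ and $D$ meets $-D$, then $|\ptl D|\geq L_0$, with
equality only if $\ptl D=\Ga_0$.
\item[ii)] If $D\subset\{z>0\}$ and $\int_DK>\pi$, then $|\ptl D|>L_0/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The contraction $(x,y,z)\mapsto(x\sqrt{b/a},y,z)$ takes $M$ onto an oblate
ellipsoid. Write its metric as $dt^2+f(t)^2d\vartheta^2$, $|t|\leq L_0/4$, and
put $\rho=L_0/2\pi$. The function $f'\cos(t/\rho)+\rho^{-1}f\sin(t/\rho)$
vanishes at $0$ and at $L_0/4$. Its derivative is
$(\rho^{-2}+f''/f)f\cos(t/\rho)$, and $f''/f$ increases with $t$, so the
function is nonpositive on $[0,L_0/4]$. Hence $f/\cos(t/\rho)$ decreases to its
limit $\rho$ at the pole. Using $t/\rho$ and $\vartheta$ as latitude and
longitude, we obtain a $1$-Lipschitz map from $M$ to the round sphere of radius
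$\rho$, which commutes with the antipodal maps.

In i), the curves $\ptl D$ and $-\ptl D$ must meet. Otherwise the two disks
would be strictly nested, or would cover $M$ with overlap, and their areas
forbid both. So $\ptl D$ contains two antipodal points, and
$|\ptl D|\geq L_0$. In case of equality the linear contraction preserves the
length of $\ptl D$. Then $x$ is constant on it, and the constant is $0$.

For ii), let $\chi\in(-\pi/2,\pi/2)$ be the signed colatitude on each great
semicircle through the pole of the upper unit hemisphere. The Gauss image
$N(D)$ has area greater than $\pi$. So on one of these semicircles its measure
for $|\sin\chi|\,d\chi$ exceeds $1$. Its extreme points there are the normals
at two points $p_1,p_2\in\ptl D$ with opposite longitudes, and
\[
(1-N_z(p_1))+(1-N_z(p_2))>1 .
\]
If a point has height $z=\sqrt c\cos\tau$, with $0\leq\tau\leq\pi/2$, then
$N_z\geq\cos\tau$. The distance from its image in the sphere of radius $\rho$
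to the north pole is
\[
\int_0^\tau\sqrt{b\cos^2s+c\sin^2s}\;ds\;\geq\;\frac{L_0}4\cdot\frac{2\tau}\pi
\;\geq\;\frac{L_0}4(1-\cos\tau)\;\geq\;\frac{L_0}4(1-N_z),
\]
because the integrand is decreasing. Thus the distance from $p_1$ to $p_2$ is
greater than $L_0/4$.
\end{proof}

By i), the isoperimetric regions of area $|M|/2$ are the two caps bounded by
$\Ga_0$. For smaller areas, minimality restricts the position of a symmetric
minimizer as follows.

\begin{lemma}
\label{le:position}
Let $E$ be a symmetric minimizer with $|E|<|M|/2$, and let $S=M\cap\{y=0\}$.
After applying $\sg_x$ and $\sg_y$ if necessary, we have:
\begin{itemize}
\item[i)] $E$ is a disk, disjoint from $-E$;
\item[ii)] $\sg_x(E\cap\{x<0\})\subset E$ and $\sg_y(E\cap\{y<0\})\subset E$;
\item[iii)] $E\cap S$ is empty, or is a $\sg_z$-invariant arc in $\{x>0\}$
containing $V$, possibly reduced to that point.
\end{itemize}
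\end{lemma}

\begin{proof}
i) Suppose that $\ptl E\cap M^+$ is a closed curve, bounding a disk
$D\subset\{z>0\}$. Then $|E|\leq2|D|$, and $\int_DK\leq\pi$ by \eqref{eq:basic}
and Lemma~\ref{le:length}\,ii). The Fiala--Huber inequality
$|\ptl D|^2\geq2\big(2\pi-\int_DK^+\big)|D|$, see \cite[\S4]{o}, gives
\[
|\ptl E|^2=4|\ptl D|^2\geq8\pi|D|\geq4\pi|E| .
\]
By \eqref{eq:4pi}, a cap of the same area has less perimeter, a contradiction.
So $\ptl E\cap M^+$ is an arc and $E$ is a disk. It misses $-E$ by
Lemma~\ref{le:length}\,i).

ii) We use polarization, see~\cite{bs}. The set equal to $E\cup\sg_x(E)$ in
$\{x\geq0\}$ and to $E\cap\sg_x(E)$ in $\{x<0\}$ is $\sg_z$-invariant, has area
$|E|$, and has perimeter at most $|\ptl E|$. So it is a symmetric minimizer.
Its boundary is a connected analytic curve contained in
$\ptl E\cup\sg_x(\ptl E)$, and therefore the set is $E$ or $\sg_x(E)$. The same
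argument applies to $\sg_y$.

iii) If $p\in E\cap S$ had $x\leq0$, then $-p=\sg_z\sg_x(p)$ would be in $E$.
Hence $E$ misses the half ellipse $S\cap\{x\leq0\}$. Let $C_0$ be the component
of $\{y>0\}\setminus E$ adjacent to this half ellipse, and let $C$ be the union
of the remaining components. Put $E^\pm=E\cap\{\pm y>0\}$. Each component of
$E^-$ reaches $S$ at points with $x>0$. So $-E^-\subset C_0$ by i), and
$|E^-|<|C_0|$ because $-E$ is at a positive distance from $E$.

By ii), $E\cap\{y\geq0\}$ is the image of $E$ under the folding map
$y\mapsto|y|$, so it is connected. If $E\cap S$ were disconnected, $C$ would
therefore be nonempty. Consider $E'=E\cup C\cup\sg_y(C)$, a disjoint union by
ii). It is $\sg_z$-invariant. Its perimeter is at most $|\ptl E|$, since we
have only replaced $\ptl C\cap\{y>0\}$ by its mirror image. Moreover
\[
|E|<|E'|=|E|+|M|-2|E^+|-2|C_0|<|M|-|E| .
\]
This contradicts the strict concavity and the symmetry of the least perimeter
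as a function of the area. So $E\cap S$ is connected, and iii) follows.
\end{proof}

The main step is to show that the minimizer has a second plane of symmetry.

\begin{proposition}
\label{pr:symmetry}
A symmetric minimizer $E$ with $|E|<|M|/2$ is invariant under $\sg_x$ or under
$\sg_y$.
\end{proposition}

\begin{proof}
Assume that it is not, and place $E$ as in Lemma~\ref{le:position}. The arc
$\Ga=\ptl E\cap M^+$ meets the equator orthogonally at both ends, and it does
not meet either of the planes $x=0$, $y=0$ orthogonally.

\emph{Step 1. Distinct points $p,p'\in\Ga$ have different coordinates
$(u,v)$.} Otherwise $p'$ is one of $\sg_x\sg_y(p)$, $\sg_x(p)$, $\sg_y(p)$. In
the first case $-p=\sg_z(p')\in E$, which is excluded. In the other two, write
$p'=\sg(p)$. By Lemma~\ref{le:position}\,ii), the regions $E$ and $\sg(E)$ are
nested near $p$. Their boundaries are then tangent at $p$, with the same inner
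normal and the same curvature. So $E=\sg(E)$, against our assumption.

\emph{Step 2. Splitting $\Ga$ at its highest level.} We claim that a point
$p_*$, at some level $\eta=\eta_*$, divides $\Ga$ into two arcs which are
rising after one of them is reflected by $\sg_y$. Along these arcs we regard
$u$ and $q=-\cos\theta$ as functions $u_\pm$, $q_\pm$ of $\eta\in[0,\eta_*)$.
We also claim that, with suitable labels,
\begin{equation}
\label{eq:top}
u_+>u_-,\qquad q_+>q_-,\qquad q_+>0\qquad\text{for $\eta<\eta_*$ close to $\eta_*$.}
\end{equation}

Suppose first that $\Ga$ misses $\Sigma$. It lifts to an embedded arc in the
strip $0\leq\eta<\eta_0$, with initial angle $\pi/2$ and final angle $3\pi/2$
or $-\pi/2$. By Lemma~\ref{le:angle} the final angle is $3\pi/2$, and
$\theta=\pi$ at exactly one point $p_*$. The part before $p_*$ is rising.
Reflecting $\Ga$ and reversing its orientation replaces $\theta$ by
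$2\pi-\theta$, so the other part is rising too. At $p_*$ we have $v_\eta>0$.
Also $u_\xi\neq0$ there, for otherwise $\Ga$ would be orthogonal to $x=0$ or to
$y=0$. Thus $u$ is a parameter on $\Ga$ near $p_*$, and we choose the labels so
that $u_+>u_-$. The Euclidean curvature of the lifted arc is
\[
k=\la\theta'=h\la-\frac{u_\xi\sin\theta+v_\eta\cos\theta}{2\la^2}.
\]
At $p_*$ we have $d\eta/d\xi=0$, $d\theta/d\xi=-k$ and
$k=h\la+v_\eta/(2\la^2)$. Hence
\[
\frac{dk}{du}=\frac h{2\la}-\frac k{2\la^2}-\frac{v_\eta}{2\la^4}
=-\frac{3v_\eta}{4\la^4}<0 ,
\]
and $k_+<k_-$ just below $\eta_*$. Since $dq_\pm/d\eta=k_\pm$ and $q_\pm\to1$
as $\eta\uparrow\eta_*$, we get \eqref{eq:top}.

Suppose now that $\Ga$ meets $\Sigma$ at a point $p_*$. As $h>0$, the curve
$\ptl E$ cannot be tangent to a geodesic segment contained in $E$. By
Lemma~\ref{le:position}\,iii), $p_*$ is the only point of $\Ga$ in the plane
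$y=0$, the intersection is transversal, and $x(p_*)>0$. Reflect the part of
$\Ga$ in $\{y<0\}$. We obtain two embedded arcs in
$[0,2\xi_0]\times[0,\eta_0]$ going from the bottom side to the same point
$(\xi_*,\eta_0)$, with $0\leq\xi_*<\xi_0$. On both, the inner normal is $\nu$,
because $V\in E$. By the theorem of turning tangents, their final angles
$\theta_\pm$ lie in $(0,\pi)$. So both arcs are rising, by
Lemma~\ref{le:angle}\,ii).

If $\xi_*>0$, the smoothness of $\Ga$ at $p_*$ gives $\theta_++\theta_-=\pi$.
If $\xi_*=0$, then $p_*$ is an umbilic, angles are halved in the plane, and we
have $\theta_\pm\in(\pi/2,\pi)$ with $\theta_++\theta_-=3\pi/2$. In both cases
the two angles differ, since $\Ga$ is not orthogonal to $y=0$. Choose the labels
so that $\theta_+>\theta_-$. Then $\theta_+>\pi/2$, and $d\xi/d\eta=\cot\theta$
shows that $0<\xi_-<\xi_+<\xi_0$ just below $\eta_*=\eta_0$. This proves
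\eqref{eq:top}.

\emph{Step 3. Comparison of the two arcs.} By \eqref{eq:top} and Step~1,
$u_+>u_-$ on all of $[0,\eta_*)$. By \eqref{eq:top} and
Lemma~\ref{le:angle}\,i), $q_+\geq0$ on that interval. Since
$q_+(0)=q_-(0)=0$, there is a largest $\eta_1\in[0,\eta_*)$ at which $q_+=q_-$,
and $q_+>q_-$ on $(\eta_1,\eta_*)$.

Take $t=v(\eta_1)$, and let $G_\pm(\eta)$ be the values of $G_t$ on the two
arcs. The function $\Phi$ is smooth near $p_*$ and invariant under reflections.
So $G_+-G_-\to0$ as $\eta\uparrow\eta_*$. On the other hand, by \eqref{eq:G},
\[
G_\pm=-\frac{v_\eta}{2\sqrt{v-t}}\;q_\pm\sqrt{\frac{u_\pm-t}{u_\pm-v}}+o(1)
\qquad\text{as }\eta\downarrow\eta_1 .
\]
Here $v_\eta/\sqrt{v-t}=O((\eta-\eta_1)^{-1/2})$, the last square root is
$1+O(\eta-\eta_1)$, and $q_+-q_-=O(\eta-\eta_1)$. Hence $G_+-G_-\to0$ also as
$\eta\downarrow\eta_1$. But Lemma~\ref{le:weight} gives, on $(\eta_1,\eta_*)$,
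\[
\frac{d}{d\eta}(G_+-G_-)
=\big(W_t(u_+,v)-W_t(u_-,v)\big)\,q_++W_t(u_-,v)\,(q_+-q_-)>0 .
\]
This contradiction ends the proof.
\end{proof}

\begin{theorem}
\label{th:main}
Let $a>b>c>0$. Among the $\sg_z$-invariant subsets of $M$ of any given area in
$(0,|M|)$, the sets of least perimeter are exactly the two caps of that area.
Equivalently, the isoperimetric regions of the half ellipsoid $M^+$ are the
intersections of the caps with $M^+$.
\end{theorem}

\begin{proof}
The area $|M|/2$ has already been treated. Passing to complements, consider a
symmetric minimizer $E$ with $|E|<|M|/2$, placed as in
Lemma~\ref{le:position}.

Suppose that $E$ is invariant under $\sg_x$. Then $\ptl E$ crosses $\Ga_0$
orthogonally at two points. At these points $F=a$, and elsewhere $F\leq u<a$.
In Lemma~\ref{le:jacobi}, applied to $(a,x)$, we thus have $Y<0$ and $\Delta>0$
wherever $x\neq0$. So $\psi=\sqrt{a-F}$ satisfies $J\psi>0$ there. The function
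$f=\operatorname{sign}(x)\,\psi$ is continuous and piecewise smooth. It has
mean zero and is $\sg_z$-invariant. Since $Q(f)=-\int\psi J\psi<0$, this
contradicts stability.

By Proposition~\ref{pr:symmetry}, $E$ is invariant under $\sg_y$. It meets the
plane $y=0$, and so it contains $V$. A point $p\in E$ with $x=0$ would give
$-p=\sg_y\sg_z(p)\in E$. Therefore $E\subset\{x>0\}$ and $\ptl E$ is an axial
curve. By Theorem~\ref{th:foliation}, $E$ is a cap.
\end{proof}

\section{Isoperimetric regions in the closed ellipsoid}
\label{sec:closed}

By Theorem~\ref{th:main}, an isoperimetric region of $M$ is a cap as soon as it
is $\sg_z$-invariant. We first prove this invariance when the boundary is
nearly a round circle. We use the finite-dimensional reduction of Ye~\cite{y}
and Nardulli~\cite{n}, in a form that remains uniform when two axes become
equal.

\begin{lemma}
\label{le:round}
Let $M_k$ be triaxial ellipsoids converging to an ellipsoid $M_\infty$, and let
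$E_k\subset M_k$ be isoperimetric regions with $|E_k|\leq|M_k|/2$. If
$|E_k|\to0$, or if $M_\infty$ is a round sphere, then $E_k$ is
$\sg_z$-invariant for large $k$.
\end{lemma}

\begin{proof}
For $A=(a_1,a_2,a_3)$, identify the ellipsoid $M_A$ with squared semiaxes $a_i$
with the unit sphere carrying the metric $\sum a_i\,dn_i^2$. Put
$\alpha(A,r)=\frac12(1-\cos r)|M_A|$, and write $|E_k|=\alpha(A_k,r_k)$ with
$r_k\in(0,\pi/2]$. Passing to a subsequence and rescaling, we may assume that
$(A_k,r_k)\to(A_\infty,r_\infty)$, where $r_\infty=0$ or $A_\infty=(1,1,1)$.

Given $n\in M_A$, consider the curves $\omega\mapsto\exp_n(rf(\omega)\omega)$,
where $\omega$ runs over the unit circle of $T_nM_A$ and $f$ is a $C^2$
function orthogonal to the linear functions. We impose two conditions: $r$
times the geodesic curvature is an affine function of $\omega$, and the
enclosed area divided by $\alpha$ is $1$. These equations extend smoothly to
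$r=0$, and at $(A_\infty,r_\infty)$ they are solved by a constant. There the
linearization of the curvature is a nonzero multiple of $f''+f$, and that of
the area is a nonzero multiple of $\int f$. By the implicit function theorem,
for $(A,r)$ near $(A_\infty,r_\infty)$ and every $n$ there is a unique solution
close to that constant. It depends smoothly on $(n,A,r)$. Call $L(n,A,r)$ the
length of the resulting curve.

By \eqref{eq:basic} and \eqref{eq:4pi}, the curves $\ptl E_k$ have bounded
curvature and length after distances are divided by $r_k$. As they are embedded
and have constant curvature, they subconverge smoothly to a circle in the plane
or in a round sphere, enclosing the limit area. Moving the center $n$ changes
the linear part of the radial function $f$ with invertible differential. So,
for large $k$, $\ptl E_k$ is the curve associated with some center $n_k$. By
minimality, $n_k$ maximizes
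\[
R(n,A,r)=\frac{4\pi\alpha-L^2}{\alpha^2}
\]
for $(A,r)=(A_k,r_k)$.

In rescaled normal coordinates at $n$, the metric differs by $O(r^3)$ from the
one of constant curvature $K(n)$. Hence $L^2=4\pi\alpha-K(n)\alpha^2+O(r^5)$.
So $R$ is smooth up to $r=0$, and
\begin{equation}
\label{eq:R0}
R(n,A,0)=K(n)=\frac1{a_1a_2a_3}\Big(\sum\frac{n_i^2}{a_i}\Big)^{-2}.
\end{equation}
If $r_\infty>0$, let $a_i=1+\varepsilon\beta_i$ and
$\beta(n)=\sum\beta_in_i^2$. On the unit sphere, the disk $D$ of center $n$ and
radius $r$ is critical for length minus $\cot r$ times area. Thus, at
$\varepsilon=0$ and up to terms independent of $n$,
\begin{equation}
\label{eq:R1}
\frac{dL}{d\varepsilon}=\frac12\int_{\ptl D}\beta(T)+\frac{\cot r}2\int_D\beta
=\Big(-\frac\pi2\sin r+\frac\pi2\cos^2r\sin r\Big)\beta(n)
=-\frac\pi2\sin^3r\;\beta(n).
\end{equation}

Let $Z_{ij}=n_i\ptl_j-n_j\ptl_i$. By uniqueness, $R$ is invariant under the
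isometries of $M_A$. Therefore $Z_{ij}R$ vanishes when $n_i=0$, when $n_j=0$,
and when $a_i=a_j$. These three hypersurfaces are in general position, so
\[
Z_{ij}R=(a_j-a_i)\,n_in_j\,R_{ij}
\]
with $R_{ij}$ smooth. By \eqref{eq:R0} or \eqref{eq:R1}, $R_{ij}>0$ at
$(A_\infty,r_\infty)$ for every $n$. The same then holds at $(A_k,r_k)$ for
large $k$. As $a_1>a_2>a_3$, the only critical points of $R$ are the ends of
the axes, and its maximum is attained at the ends of the longest one. These
points are fixed by $\sg_z$, so the associated curves are $\sg_z$-invariant.
\end{proof}

\begin{theorem}
\label{th:closed}
Let $\mathcal U$ be the set of triples $a>b>c>0$ for which the isoperimetric
regions of $M$, for every area, are exactly the caps. Then $\mathcal U$ is
open. Moreover, every triple $a\geq b\geq c>0$ with $a=b$ or $b=c$ has a
neighborhood in which all triples with $a>b>c$ belong to $\mathcal U$.
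\end{theorem}

\begin{proof}
Suppose the contrary. By Theorem~\ref{th:main}, there are triaxial ellipsoids
$M_k$ and isoperimetric regions $E_k\subset M_k$, with $|E_k|\leq|M_k|/2$, such
that no $E_k$ is $\sg_z$-invariant and $M_k$ converges to an ellipsoid
$M_\infty$ which is in $\mathcal U$ or is of revolution. By
Lemma~\ref{le:round}, $M_\infty$ is not round and $|E_k|$ is bounded away from
zero. The curvatures and lengths of the boundaries are then bounded, and a
subsequence converges smoothly to the boundary of an isoperimetric region
$E\subset M_\infty$.

We claim that $E$ is $\sg_z$-invariant, and that $Jf=0$ has no nonzero
$\sg_z$-odd solution on $\ptl E$. If $M_\infty$ is in $\mathcal U$, this
follows from Lemma~\ref{le:stable}. For an ellipsoid of revolution with metric
$dt^2+g(t)^2d\vartheta^2$, where $t$ is the signed distance to the longest
parallel, we use the classification of isoperimetric regions in \cite{r}.

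If $a>b=c$, then $E$ is a geodesic disk centered at $V$ or $-V$. On its
boundary, $g^2J=\ptl_\vartheta^2+(g'^2-gg'')$. The function
$g'^2-gg''=g^2(K+h^2)$ equals $1$ at the poles and has derivative $g^2K'$,
compare \cite[\S1]{c}. So it lies in $(0,1)$ on $\ptl E$, and $J$ is
invertible.

If $a=b>c$, then $E$ is a disk symmetric with respect to the equator, bounded
by a full meridian when $h=0$. Follow $\ptl E$ from the equator to the first
critical point of $z$. This arc is a quarter of the curve, the rest being
obtained by reflections. The first integral of \cite{r} reads
$g\cos\theta=-h\int_0^tg$ on it, and so $m\leq0$ and $\ptl_\nu z\leq0$. The
identities of Lemma~\ref{le:jacobi} for $(c,z)$ hold for $a=b$ by continuity.
Hence the argument with $\sqrt{F-c}$ in the proof of Lemma~\ref{le:piece}
applies, and $Q$ is positive definite on the $\sg_z$-odd functions. This proves
the claim.

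Identify $M_k$ with $M_\infty$ by a diagonal linear map, and write $\ptl E_k$
as the normal graph of a function $f_k$ over $\ptl E$. The graph of
$f_k\circ\sg_z$ has the same constant curvature in $M_k$. So the nonzero odd
function $f_k-f_k\circ\sg_z$ solves a homogeneous linear equation of second
order whose coefficients converge to those of $J$. Divided by its maximum, it
subconverges to a nonzero odd solution of $Jf=0$. This contradicts the claim.
\end{proof}

\begin{remark}
We do not know whether $\mathcal U$ contains every triaxial ellipsoid. By
Theorem~\ref{th:main}, an isoperimetric region other than a cap cannot be
symmetric with respect to the equator. By Lemma~\ref{le:stable}, no branch of
closed curves of constant geodesic curvature bifurcates from the curves
$\Ga_h$, for any values of $a>b>c$ and $h$.
\end{remark}

\end{document}
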